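\documentclass{article}

\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\dist}{dist}

\title{A short proof of Pokrovskiy's theorem on bounded diameter monochromatic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ryser's Conjecture asks for a cover of any $r$-edge-coloured graph of independence number $\alpha$ by $(r-1)\alpha$ monochromatic components. Pokrovskiy showed that if the conjecture holds for a pair $(r,\alpha)$, then the components can be given diameter at most a triply exponential function of $r$ and $\alpha$. We prove this theorem from first principles in two paragraphs, with diameter $2(r+1)^{(r-1)\alpha}$. A second short argument gives a diameter which is polynomial in $\alpha$ for each fixed $r$.
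\end{abstract}

\section{Introduction}
Our starting point is the following conjecture, which carries Ryser's name and is found in Henderson's thesis~\cite{henderson}. As usual, $\alpha(G)$ is the largest size of an independent set in the graph $G$.

\begin{conjecture}[Ryser]\label{Conjecture_Ryser}
If the edges of $G$ are coloured with $r\geq 2$ colours, then $(r-1)\alpha(G)$ monochromatic components suffice to cover $V(G)$.
\end{conjecture}

The conjecture holds for $r=2$ by K\H{o}nig's Theorem, for $r=3$ by a theorem of Aharoni~\cite{aharoni}, and for complete graphs with $r\leq 5$ by work of Gy\'arf\'as and Tuza~\cite{gyarfas, tuza1, tuza2}. These results are often stated for $r$-partite hypergraphs; see~\cite{DKMS} for the translation. Counterexamples with $\alpha(G)=1$ and certain large $r$ were recently announced in~\cite{openai}. Nothing below depends on them, since we consider one pair $(r,\alpha)$ at a time.

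We are concerned with the diameters of the components in the cover. The next conjecture was made by Mili\'cevi\'c~\cite{milicevic} for complete graphs, and by DeBiasio, Kamel, McCourt and Sheats~\cite{DKMS} in general. We use the form given in~\cite{DGHS}.

\begin{conjecture}[Mili\'cevi\'c; DeBiasio-Kamel-McCourt-Sheats]\label{Conjecture_diameter}
The components in Conjecture~\ref{Conjecture_Ryser} can be chosen with diameter bounded by a function of $r$ and $\alpha(G)$.
\end{conjecture}

As is standard for this problem, a \emph{monochromatic component} is any connected subgraph whose edges all have one colour. It need not be maximal, it may be a single vertex, and its diameter is measured within the subgraph. A cover ``by $k$'' sets or subgraphs may use fewer than $k$.

Conjecture~\ref{Conjecture_diameter} was proved for complete graphs with $r\leq 4$ by Mili\'cevi\'c (see~\cite{milicevic}), with better constants in~\cite{DKMS}. DeBiasio, Gir\~ao, Haxell and Stein~\cite{DGHS} proved it for $r=2$, and raised the possibility of deriving it from Ryser's Conjecture in general. Pokrovskiy~\cite[Theorem 1.5]{pokrovskiy} did so, by proving the equivalence of (i) and (ii) below. Our aim is to give a short proof of his theorem. The proof passes through the stronger statement (iii).

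\begin{theorem}\label{Theorem_main}
Let $r$ and $\alpha$ be positive integers. The following statements are equivalent.
\begin{enumerate}[(i)]
\item Each $r$-edge-coloured graph of independence number $\alpha$ has a cover by $(r-1)\alpha$ monochromatic components.
\item Each such graph has a cover by $(r-1)\alpha$ monochromatic components of diameter at most $9^{r^{2^{(r+\alpha)^{4r}}}}$.
\item Each such graph has a cover by $(r-1)\alpha$ monochromatic components of diameter at most $2(r+1)^{(r-1)\alpha}$.
\end{enumerate}
\end{theorem}

Pokrovskiy suggested that a polynomial bound should hold~\cite[Section 7]{pokrovskiy}. Using a little linear algebra, we confirm this for every fixed $r$.

\begin{theorem}\label{Theorem_polynomial}
Theorem~\ref{Theorem_main} remains true with $2\binom{(r-1)\alpha+r}{r}$ as the diameter in (iii).
\end{theorem}

Feeding in the results of K\H{o}nig, Aharoni and Tuza quoted above gives the following.

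\begin{corollary}\label{Corollary_known}
Let $G$ be an $r$-edge-coloured graph of independence number $\alpha$. Then $G$ has a cover by $(r-1)\alpha$ monochromatic components of diameter at most $(\alpha+1)(\alpha+2)$ if $r=2$, at most $2\binom{2\alpha+3}{3}$ if $r=3$, and at most $252$ if $(r,\alpha)=(5,1)$.
\end{corollary}

For comparison, the bound in~\cite{DGHS} for $r=2$ is $8\alpha^2+12\alpha+6$, and the bounds in~\cite{pokrovskiy} for the other two cases are towers as in (ii).

The method also applies to a bipartite version of Conjecture~\ref{Conjecture_diameter} from~\cite{DKMS}. According to~\cite{DGS}, this version was known for $r=2,3$. We add the cases $r=4,5$.

\begin{corollary}\label{Corollary_bipartite}
For $2\leq r\leq 5$, each $r$-edge-coloured complete bipartite graph with non-empty parts has a cover by $2r-2$ monochromatic components of diameter at most $2(r+1)^{2r-2}$.
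\end{corollary}

\section{Proof ideas and examples}
The whole argument can be seen in the case $r=3$, $\alpha=1$. Suppose that some $3$-edge-coloured complete graph has no cover by two monochromatic balls of radius $12$. Take any vertex $v$. For each colour $i$, take a vertex $v_i$ outside the colour $i$ ball around $v$. For each ordered pair of colours $(i,j)$, take a vertex $v_{ij}$ lying outside both the colour $i$ ball around $v$ and the colour $j$ ball around $v_i$.

We have chosen at most $1+3+9=13$ vertices. Ryser's Conjecture, applied to the graph which they induce, covers them by two monochromatic components, and these are too small to have diameter above $12$. One of them contains $v$; let $i$ be its colour. It misses $v_i$, so the other one contains $v_i$; let $j$ be its colour. Now neither contains $v_{ij}$, a contradiction.

The point is that \emph{the number of chosen vertices does not depend on the radius}, so the radius can be taken as large as that number. In~\cite{pokrovskiy}, the Sunflower Lemma is used to turn Ryser's Conjecture into a long ``Ryser-stable'' sequence of hypergraphs. These are then modelled inside the graph while a gap is kept between short and long distances, and the gap shrinks at every step. Applying the conjecture once, to a small induced subgraph, makes all of this unnecessary.

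The rest of the paper has two independent parts.
\begin{itemize}
\item Section~\ref{Section_clusters} writes the example as an induction. It contains the entire proof of Theorem~\ref{Theorem_main}, followed by that of Corollary~\ref{Corollary_bipartite}.
\item Section~\ref{Section_polynomials} proves Theorem~\ref{Theorem_polynomial} by counting dimensions.
\end{itemize}

\section{Balls and clusters}\label{Section_clusters}
Let $G$ be a graph whose edges are coloured with $1,\dots,r$. Write $\dist_i(u,v)$ for the length of a shortest colour $i$ path from $u$ to $v$ in $G$, or $\infty$ if there is none.

\begin{definition}
A \emph{$d$-ball} is a set of the form $B_i(v,d)=\{u:\dist_i(u,v)\leq d\}$. A \emph{$d$-cluster} is a set $A\subseteq V(G)$ for which there is a colour $i$ with $\dist_i(u,v)\leq d$ for all $u,v\in A$.
\end{definition}

A shortest colour $i$ path from $v$ to a vertex of $B_i(v,d)$ stays inside $B_i(v,d)$. So every $d$-ball is the vertex set of a monochromatic component of diameter at most $2d$.

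We need just one lemma. The branching in its proof is a classical device, used for hypergraph covers by Erd\H{o}s and Lov\'asz~\cite{EL} and known in algorithms as a bounded search tree. With one colour it is the greedy argument for the $k$-centre problem (see Gonzalez~\cite{gonzalez}).

\begin{lemma}\label{Lemma_branching}
Let $G$ be an $r$-edge-coloured graph and let $k,d\geq 0$ be integers. If $X\subseteq V(G)$ cannot be covered by $k$ $d$-balls, then some $S\subseteq X$ with $|S|\leq (r+1)^k$ cannot be covered by $k$ $d$-clusters.
\end{lemma}
\begin{proof}
We use induction on $k$. The set $X$ is non-empty, so fix $v\in X$. If $k=0$, take $S=\{v\}$. Otherwise, for each colour $i$, the set $X\setminus B_i(v,d)$ cannot be covered by $k-1$ $d$-balls. By induction it has a subset $S_i$ of size at most $(r+1)^{k-1}$ which cannot be covered by $k-1$ $d$-clusters. Let $S=\{v\}\cup S_1\cup\dots\cup S_r$, so that $|S|\leq 1+r(r+1)^{k-1}\leq (r+1)^k$. Suppose that $k$ $d$-clusters cover $S$. One of them contains $v$, so it lies inside $B_i(v,d)$ for some $i$, and hence misses $S_i$. Then the other $k-1$ cover $S_i$, a contradiction.
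\end{proof}

The main theorem follows by taking $d$ to be the bound on $|S|$.

\begin{proof}[Proof of Theorem~\ref{Theorem_main}]
(i) $\implies$ (iii): Let $k=(r-1)\alpha$ and $d=(r+1)^k$. By (i), every $r$-edge-coloured graph of independence number \emph{at most} $\alpha$ has a cover by $k$ monochromatic components (add isolated vertices until the independence number is $\alpha$, and discard them afterwards). Let $G$ be $r$-edge-coloured with $\alpha(G)=\alpha$. If $k$ $d$-balls cover $V(G)$, we are done. If not, Lemma~\ref{Lemma_branching} gives a set $S$ of at most $d$ vertices which cannot be covered by $k$ $d$-clusters. But $\alpha(G[S])\leq\alpha$, so $S$ is covered by $k$ monochromatic components of $G[S]$. Each has at most $d$ vertices, so its vertex set is a $d$-cluster. This is a contradiction.

(iii) $\implies$ (ii): We only have to compare the bounds. For $r=1$ they are $2$ and $9$. For $r\geq 2$, put $t=2^{(r+\alpha)^{4r}}$. Since $r+1\leq 2^r$, we have $2(r+1)^{(r-1)\alpha}\leq 2^{r^2\alpha}\leq t\leq 9^{r^t}$.

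(ii) $\implies$ (i): This is trivial.
\end{proof}

For the bipartite problem, the role of (i) is played by a theorem of Chen, Fujita, Gy\'arf\'as, Lehel and T\'oth~\cite{CFGLT}: for $2\leq r\leq 5$, each $r$-edge-coloured complete bipartite graph with non-empty parts has a cover by $2r-2$ monochromatic components.

\begin{proof}[Proof of Corollary~\ref{Corollary_bipartite}]
Let $G$ be the graph, $k=2r-2$ and $d=(r+1)^k$. If $k$ $d$-balls do not cover $V(G)$, take $S$ from Lemma~\ref{Lemma_branching}. Add at most one vertex to $S$ so that it meets both parts. By~\cite{CFGLT}, $S$ is now covered by $k$ monochromatic components of $G[S]$. Each has at most $d+1$ vertices, so its vertex set is a $d$-cluster, a contradiction.
\end{proof}

\section{Coloured graphs and polynomials}\label{Section_polynomials}
To get a smaller radius we choose the vertices in a sequence, without branching. At each step we cover the vertices found so far, enlarge the components to balls, and add a vertex which the balls miss. A step of this kind occurs in~\cite[Section 6]{pokrovskiy}, and in the ``progressive exploration'' algorithms of~\cite{FPST}.

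The length of the sequence is limited by a special case of the skew version, due to Frankl~\cite{frankl} and Kalai~\cite{kalai}, of Bollob\'as's set-pairs inequality~\cite{bollobas}. We prove what we need directly, by the standard triangular criterion for the independence of polynomials. Helly-type results related to this inequality were applied to monochromatic covers, for a different purpose, by Buci\'c, Kor\'andi and Sudakov~\cite{BKS}.

\begin{lemma}\label{Lemma_polynomial}
Let $G$ be an $r$-edge-coloured graph, let $k\geq 0$ be an integer, and let $d=\binom{r+k}{r}$. Suppose that every induced subgraph of $G$ with at most $d$ vertices is covered by $k$ of its own monochromatic components. Then $V(G)$ can be covered by $k$ $d$-balls.
\end{lemma}
\begin{proof}
Suppose not. We choose vertices $v_0,\dots,v_d$ in turn. Given $v_0,\dots,v_{j-1}$, cover the graph which they induce by $k$ monochromatic components. For each component, record a pair $(i,u)$ consisting of its colour and one of its vertices (a one-vertex component may be given any colour). Let $C_j$ be the set of these pairs, with $C_0=\emptyset$. Since $|C_j|\leq k$, we can choose
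\[
v_j\notin \bigcup_{(i,u)\in C_j}B_i(u,d).
\]

Let $H=G[\{v_0,\dots,v_d\}]$. For each colour $i$, take a function $p_i:V(H)\to\mathbb{R}$ such that $p_i(u)=p_i(v)$ exactly when $H$ contains a colour $i$ path from $u$ to $v$. Write $p(v)=(p_1(v),\dots,p_r(v))$, and for $0\leq j\leq d$ define
\[
f_j(x_1,\dots,x_r)=\prod_{(i,u)\in C_j}\bigl(x_i-p_i(u)\bigr).
\]
Then $f_j(p(v))=0$ if and only if, for some $(i,u)\in C_j$, there is a colour $i$ path from $u$ to $v$ in $H$. This holds for $v=v_0,\dots,v_{j-1}$ by the definition of $C_j$. It fails for $v=v_j$, because every path in $H$ has length at most $d$.

So the matrix $\bigl(f_j(p(v_h))\bigr)_{0\leq j,h\leq d}$ is triangular with non-zero diagonal, and the $d+1$ polynomials $f_0,\dots,f_d$ are linearly independent. But they lie in the space of polynomials of degree at most $k$ in $r$ variables, which has dimension $\binom{r+k}{r}=d$. This is a contradiction.
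\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem_polynomial}]
Assume (i), let $k=(r-1)\alpha$, and let $G$ be $r$-edge-coloured with $\alpha(G)\leq\alpha$. Every induced subgraph of $G$ has independence number at most $\alpha$. Adding isolated vertices as before, we see that it has a cover by $k$ monochromatic components. By Lemma~\ref{Lemma_polynomial}, $V(G)$ is covered by $k$ balls of radius $\binom{r+k}{r}$, and these give components of diameter at most $2\binom{r+k}{r}$. Conversely, (iii) implies (i) whatever the bound on the diameter.
\end{proof}

\section{Concluding remarks}
Neither lemma uses the value $k=(r-1)\alpha$, so both remain useful where Ryser's Conjecture fails. Let $k$ be the least number of monochromatic components which suffices to cover every $r$-edge-coloured graph of independence number at most $\alpha$. The monochromatic stars centred on a maximal independent set show that $k\leq r\alpha$. By Lemma~\ref{Lemma_polynomial}, the same number $k$ still suffices when the components must have diameter at most $2\binom{r\alpha+r}{r}$.

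Pokrovskiy also proves a version of his theorem for metric spaces, and this follows from the version for graphs. Let $\rho_1,\dots,\rho_r$ be metrics on a finite set $V$, such that among any $\alpha+1$ points some two are within distance $1$ in some $\rho_i$. Join distinct $u,v\in V$ whenever $\rho_i(u,v)\leq 1$ for some $i$, and colour the edge with the least such $i$. This graph has independence number at most $\alpha$, and each $B_i(v,d)$ lies in the $\rho_i$-ball of radius $d$ around $v$. So if (i) holds, then $(r-1)\alpha$ metric balls of radius $\binom{(r-1)\alpha+r}{r}$ cover $V$.

Our bounds are still exponential in $r$, and we do not know whether a bound polynomial in both $r$ and $\alpha$ holds. We also leave open the question from~\cite{DKMS, pokrovskiy} of whether an absolute constant suffices.

\begin{thebibliography}{99}

\bibitem{aharoni}
R.~Aharoni.
\newblock Ryser's conjecture for tripartite 3-graphs.
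\newblock {\em Combinatorica}, 21(1):1--4, 2001.

\bibitem{bollobas}
B.~Bollob\'as.
\newblock On generalized graphs.
\newblock {\em Acta Mathematica Academiae Scientiarum Hungaricae}, 16:447--452, 1965.

\bibitem{BKS}
M.~Buci\'c, D.~Kor\'andi, and B.~Sudakov.
\newblock Covering graphs by monochromatic trees and Helly-type results for hypergraphs.
\newblock arXiv:1902.05055, 2019.

\bibitem{CFGLT}
G.~Chen, S.~Fujita, A.~Gy\'arf\'as, J.~Lehel, and \'A.~T\'oth.
\newblock Around a biclique cover conjecture.
\newblock arXiv:1212.6861, 2012.

\bibitem{DGHS}
L.~DeBiasio, A.~Gir\~ao, P.~Haxell, and M.~Stein.
\newblock A bounded diameter strengthening of K\H{o}nig's theorem.
\newblock {\em SIAM Journal on Discrete Mathematics}, 39(2):1269--1273, 2025.

\bibitem{DGS}
L.~DeBiasio, A.~Gy\'arf\'as, and G.~N. S\'ark\"ozy.
\newblock Bounded diameter covering of 2-colored complete bipartite graphs.
\newblock arXiv:2608.25081, 2026.

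\bibitem{DKMS}
L.~DeBiasio, Y.~Kamel, G.~McCourt, and H.~Sheats.
\newblock Generalizations and strengthenings of Ryser's conjecture.
\newblock {\em Electronic Journal of Combinatorics}, 28(4):P4.37, 2021.

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz.
\newblock Problems and results on 3-chromatic hypergraphs and some related questions.
\newblock In {\em Infinite and Finite Sets}, pages 609--627. North-Holland, 1975.

\bibitem{FPST}
G.~Fabia\'nski, M.~Pilipczuk, S.~Siebertz, and S.~Toru\'nczyk.
\newblock Progressive algorithms for domination and independence.
\newblock arXiv:1811.06799, 2018.

\bibitem{frankl}
P.~Frankl.
\newblock An extremal problem for two families of sets.
\newblock {\em European Journal of Combinatorics}, 3:125--127, 1982.

\bibitem{gonzalez}
T.~F. Gonzalez.
\newblock Clustering to minimize the maximum intercluster distance.
\newblock {\em Theoretical Computer Science}, 38:293--306, 1985.

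\bibitem{gyarfas}
A.~Gy\'arf\'as.
\newblock Partition coverings and blocking sets in hypergraphs.
\newblock {\em Communications of the Computer and Automation Institute of the Hungarian Academy of Sciences}, 71, 1977.

\bibitem{henderson}
J.~R. Henderson.
\newblock {\em Permutation Decomposition of (0,1)-Matrices and Decomposition Transversals}.
\newblock PhD thesis, Caltech, 1971.

\bibitem{kalai}
G.~Kalai.
\newblock Intersection patterns of convex sets.
\newblock {\em Israel Journal of Mathematics}, 48:161--174, 1984.

\bibitem{milicevic}
L.~Mili\'cevi\'c.
\newblock Covering complete graphs by monochromatically bounded sets.
\newblock {\em Applicable Analysis and Discrete Mathematics}, 13(1):85--110, 2019.

\bibitem{openai}
OpenAI.
\newblock A counterexample to Ryser's covering conjecture.
\newblock Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{pokrovskiy}
A.~Pokrovskiy.
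\newblock Bounded diameter monochromatic component covers.
\newblock arXiv:2507.05842, 2025.

\bibitem{tuza1}
Z.~Tuza.
\newblock Some special cases of Ryser's conjecture.
\newblock Unpublished manuscript, 1979.

\bibitem{tuza2}
Z.~Tuza.
\newblock Ryser's conjecture on transversals of $r$-partite hypergraphs.
\newblock {\em Ars Combinatoria}, 16:201--209, 1983.

\end{thebibliography}

\end{document}
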